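\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathbb H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[The moment map flow in finite von Neumann algebras]{The moment map flow for representations of quivers in finite von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
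Harada and Wilkin proved that the moment map flow on representations of a quiver converges, detects the Harder--Narasimhan type, and has a graded object as its limit. We extend these theorems from matrices to arbitrary finite von Neumann algebras. The result on Harder--Narasimhan types needs no hypothesis. Convergence modulo the unitary group, and the description of the limit, hold for representations of determinant class. This class contains all finite-dimensional representations, and all representations when the stability parameter is zero. The proof replaces the \L ojasiewicz inequality by a dimension-free estimate with optimal constant. Two counterexamples show that neither the determinant class hypothesis nor the passage to the unitary quotient can be dropped.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

How much of the Morse theory of the moment map for quivers depends on the representations being finite-dimensional? Harada and Wilkin \cite{HW} proved three theorems about the negative gradient flow of $\|\Phi-\alpha\|^2$. The flow converges; its stratification is the Harder--Narasimhan (H-N) stratification; and its limit is the graded object of the Harder--Narasimhan--Jordan--H\"older filtration. Later work has sharpened all three. Hoskins \cite{Ho} compared the stratifications for general reductive groups, and Fisher \cite{Fi} proved a global \L ojasiewicz inequality with exponent $3/4$. The iterated logarithmic asymptotics of the flow were found by Haiden, Katzarkov, Kontsevich and Pandit \cite{HKKP} for quivers, and by Lam \cite{La} in general, as conjectured in \cite{IN}. These results are finite-dimensional or are proved by reduction to finite dimensions.

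Here we allow representations in any finite von Neumann algebra. This includes ultraproducts of matrix algebras, group von Neumann algebras and measured graphs. There is then no compactness, and H-N filtrations may have a continuum of steps. The closest earlier result that we know concerns a single loop with zero stability parameter: Haagerup and Schultz \cite{HS} showed that the flow converges in $*$-moments to a normal operator. See \cite{Iz} for recent work on that flow.

We now describe the results. Let $M$ be a von Neumann algebra with a faithful normal finite trace $\tau$. Write $\|\cdot\|$ for the $L^2$-norm and $\|\cdot\|_\infty$ for the operator norm. Let $Q=(\mathcal I,E)$ be a finite quiver, and let $(p_j)_{j\in\mathcal I}$ be orthogonal projections in $M$ with sum $1$. Put
\[
\Rep=\bigoplus_{a\in E}p_{\mathrm{in}(a)}Mp_{\mathrm{out}(a)},\qquad N=\bigoplus_{j\in\mathcal I}p_jMp_j .
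\]
The groups $G\subset G_\C$ of unitary and of invertible elements of $N$ act by conjugation. Fix a stability parameter $\theta=\sum\theta_jp_j$ with $\theta_j\in\R$, and set
\[
\beta(A)=\sum_{a\in E}[A_a,A_a^*]+\theta .
\]
Up to scaling, this is $-i(\Phi-\alpha)$ in the notation of \cite{HW}. The negative gradient flow of $\frac14\|\beta\|^2$ is
\begin{equation}\label{eq:flow}
\dot A=-[\beta(A),A].
\end{equation}
We write $A(t)$ for the solution starting at $A$, and $f(t)=\|\beta(A(t))\|^2$. Define
\[
\sigma(A)=\inf_{g\in G_\C}\|\beta(g\cdot A)\|,\qquad \dist(A,B)=\inf_{u\in G}\|A-u\cdot B\|,
\]
and write $A\sim B$ if $\dist(A,B)=0$. In finite dimensions this is unitary equivalence. For $g\in G_\C$ let
\[
F_A(g)=\tfrac12\|g\cdot A\|^2+\tau(\theta\log|g|),\qquad \ell(g)=\|\log|g|\|.
\]
We say that $A$ is of \emph{determinant class} if $F_A+\sigma(A)\ell$ is bounded below. This is automatic when $\theta=0$. For a single arrow given by an injective operator, with $\theta=(1,-1)$, it says that the Fuglede--Kadison determinant is nonzero.

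Our first theorem is the convergence statement.

\begin{theorem}\label{thm:conv}
For every $A\in\Rep$ the flow exists for all $t\ge0$, the function $f$ decreases to $\sigma(A)^2$, and
\begin{equation}\label{eq:main}
\dist(A(s),A(t))^2\le 2\int_s^t\big(f(r)-f(t)\big)\,dr\qquad(0\le s\le t).
\end{equation}
The representation $A$ is of determinant class if and only if $f-\sigma(A)^2$ is integrable. In that case there is a critical point $A_\infty$ in the $L^2$-completion of $\Rep$ with
\[
\dist(A(t),A_\infty)^2\le2\int_t^\infty\big(f(r)-\sigma(A)^2\big)\,dr .
\]
\end{theorem}

The constant $2$ is optimal, since the last inequality is an equality for a nilpotent matrix and $\theta=0$. We have not found \eqref{eq:main} in the literature even for matrices. For $\theta=0$ it gives $\dist(A(s),A(t))^2\le\|A(s)\|^2-\|A(t)\|^2$, which has the form of Bruck's estimate for even convex functions \cite{Br}.

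A \emph{subrepresentation} of $A$ is a projection $q\in N$ with $A_aq=qA_aq$ for all $a$. Its degree is $\deg q=\tau(\theta q)$. A \emph{filtration} is a self-adjoint $\eta\in N$ all of whose spectral projections $1_{(\lambda,\infty)}(\eta)$ are subrepresentations. It is an \emph{H-N filtration} if, for every $\lambda$, this projection is the smallest subrepresentation maximizing $\deg q-\lambda\tau(q)$. For matrices this is the usual notion \cite{Re}, with the slopes as eigenvalues. The \emph{H-N type} is the spectral distribution of the H-N filtration. The flow has the form $A(t)=g(t)\cdot A$, where $\dot g=-\beta(A(t))g$ and $g(0)=1$.

\begin{theorem}\label{thm:HN}
Every $A\in\Rep$ has a unique H-N filtration $\nu$. It satisfies $\|\nu\|=\sigma(A)$, and $-t^{-1}\log|g(t)|\to\nu$ in $L^2$. If $\nu_t$ is the H-N filtration of $A(t)$, then
\[
\|\beta(A(t))-\nu_t\|^2\le f(t)-\sigma(A)^2 .
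\]
In particular the spectral distribution of $\beta(A(t))$ converges weakly to the H-N type of $A$.
\end{theorem}

The third theorem identifies the limit. The \emph{graded object} $\gr_\eta A$ of a filtration $\eta$ is the image of $A$ under the conditional expectation onto the commutant of $\eta$.

\begin{theorem}\label{thm:graded}
Let $A\in\Rep$.
\begin{enumerate}
\item If $A$ is of determinant class, then so is $g\cdot A$ for each $g\in G_\C$, and $(g\cdot A)_\infty\sim A_\infty$.
\item Let $B=\gr_\eta A$ be of determinant class, with $\sigma(B)=\sigma(A)$. Then $A$ is of determinant class and $A_\infty\sim B_\infty$. Conversely, if $A$ is of determinant class then its H-N filtration satisfies these hypotheses.
\item Suppose that $\eta$ has finite spectrum, that $\sigma(\gr_\eta A)=\sigma(A)$, and that $G_\C\cdot\gr_\eta A$ contains a critical point $B'$. Then $A(t)$ itself converges in $L^2$, at the rate $O(t^{-1/2}\log t)$, to a limit $A_\infty\sim B'$.
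\end{enumerate}
\end{theorem}

In finite dimensions, King's theorem \cite{Ki} shows that the Harder--Narasimhan--Jordan--H\"older filtration satisfies the hypotheses of (3). So these theorems contain the three theorems of \cite{HW} for quivers with a central parameter.

One would like Theorem~\ref{thm:conv} to hold with no hypothesis and with no quotient by $G$. Our last result shows that both improvements are false.

\begin{theorem}\label{thm:div}
\begin{enumerate}
\item Let $Q$ be the Kronecker quiver $1\rightrightarrows2$, let $\theta=(1,-1)$, and let $M=M_2(\mathcal R)$, with $\mathcal R$ the hyperfinite $\mathrm{II}_1$ factor. For a dense $G_\delta$ set of pairs $(X,Y)$ of contractions in $\mathcal R$, we have $\sigma=0$, and both $0$ and $1$ are limit points of $\|X(t)\|$. Thus the flow does not converge modulo $G$.
\item There is a $12$-tuple in a $\mathrm{II}_1$ factor whose flow with $\theta=0$ does not converge in $L^2$.
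\end{enumerate}
\end{theorem}

We do not decide whether the phenomenon in (2) occurs for a single operator, and we do not treat non-central parameters.

We use the standard estimates for gradient flows of convex functions in nonpositive curvature \cite{AGS}. Their application to the Kempf--Ness function, and the idea of reading off the optimal destabilizing direction from the flow, appear in \cite{CS,GRS,Xi,HiS}. Theorems~\ref{thm:conv}--\ref{thm:div} are proved in Sections~\ref{sec:flow}--\ref{sec:div} respectively.

\section{Preliminaries}

\subsection{The Kempf--Ness function}
Put $\ip xy=\operatorname{Re}\tau(x^*y)$, summed over the arrows for representations. For self-adjoint $\xi\in N$, left and right multiplication by $\xi$ are commuting self-adjoint operators on the completion of $\Rep$. Let $m_{\xi,A}$ be the spectral measure of their difference $\ad\xi$ at $A$. Then
\begin{equation}\label{eq:spec}
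\|e^{s\xi}\cdot A\|^2=\int e^{2sx}\,dm_{\xi,A}(x),\qquad
\ip{\beta(A)}\xi=\ip{[\xi,A]}A+\ip\theta\xi .
\end{equation}
The element $\xi$ is a filtration exactly when $m_{\xi,A}$ is supported in $[0,\infty)$.

Since $\theta$ is central in $N$, the map $g\mapsto\tau(\theta\log|g|)$ is a homomorphism \cite{FK}. Hence $F=F_A$ is left $G$-invariant, and $F_A(hg)-F_{g\cdot A}(h)$ does not depend on $h$. By \eqref{eq:spec}, $s\mapsto F(e^{s\xi}g)$ is convex, with derivative $\ip{\beta(g\cdot A)}\xi$ at $0$.

For $A$ in the completion of $\Rep$, the element $\beta(A)$ lies in $L^1$ and depends continuously on $A$. We call $A$ \emph{critical} if $\beta(A)$ is bounded and commutes with $A$.

\subsection{The distance on $G_\C$}
Put $d(g,h)=\ell(gh^{-1})$. Via $g\mapsto g^*g$, this is one half of the Riemannian distance on the positive invertible elements of $N$. By \cite{AL}, it satisfies the triangle inequality, and $s\mapsto d(e^{s\xi}g,e^{s\eta}h)$ is convex for self-adjoint $\xi,\eta$. Comparing $s=0$ and $s=1$ for $g=h=1$ gives
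\begin{equation}\label{eq:emi}
\|\xi-\eta\|\le d(e^\xi,e^\eta).
\end{equation}
Suppose that $\dot k=\xi k+k\eta$ with $\xi,\eta$ self-adjoint. The formula $\frac d{dt}\tau(\phi(h))=\tau(\phi'(h)\dot h)$, applied to $h=k^*k$, gives
\begin{equation}\label{eq:dl}
\tfrac{d}{dt}\tfrac12\ell(k)^2=\ip\xi{\log|k^*|}+\ip\eta{\log|k|}.
\end{equation}

\section{Convergence of the gradient flow}\label{sec:flow}

In this section we prove Theorem~\ref{thm:conv}. We begin with long-time existence, and then compare the flow with a fixed point of $G_\C$ and with a second flow.

\begin{lemma}\label{lem:exist}
The solution $g(t)$ exists for all $t\ge0$. The norm $\|\beta(A(t))\|_\infty$ is non-increasing, and $\|g(t)^{\pm1}\|_\infty\le e^{t\|\beta(A)\|_\infty}$. Moreover
\[
\dot f=-4\|\dot A\|^2,\qquad \tfrac d{dt}F(g(t))=-f(t),\qquad \ell(g(t))\le\int_0^t\sqrt f .
\]
\end{lemma}

\begin{proof}
The equation for $g$ is a smooth ODE in $G_\C$, so it has a local solution. Differentiating \eqref{eq:spec} gives $\ip{\dot\beta}\xi=2\ip{[\xi,A]}{\dot A}$. Therefore
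\[
\tfrac d{dt}\tau(\beta^{2n})=-4n\ip{[\beta^{2n-1},A]}{[\beta,A]}\le0,
\]
because the inner product is the integral of $(x^{2n-1}-y^{2n-1})(x-y)$ against the joint spectral measure of left and right multiplication by $\beta$. (A similar computation for one operator is in \cite{HS}.) Letting $n\to\infty$ bounds $\|\beta\|_\infty$. This bounds $g^{\pm1}$ and gives global existence. The formula for $\dot f$ is the case $n=1$, and the other two statements follow from \eqref{eq:spec} and \eqref{eq:dl}.
\end{proof}

\begin{lemma}\label{lem:evi}
Let $w\in G_\C$. Let $A'(t)=g'(t)w\cdot A$ be the flow starting at $w\cdot A$. Then
\begin{gather}
\tfrac d{dt}\tfrac12d(g(t),w)^2\le F(w)-F(g(t)),\label{eq:evi}\\
f(t)\le\|\beta(w\cdot A)\|^2+\ell(w)^2/t^2,\label{eq:brezis}\\
\tfrac d{dt}\tfrac12d(g(t),g'(t)w)^2\le-2\dist(A(t),A'(t))^2.\label{eq:two}
\end{gather}
\end{lemma}

\begin{proof}
Write $wg(t)^{-1}=ue^\xi$ in polar form. By \eqref{eq:dl}, the left side of \eqref{eq:evi} is $\ip{\beta(A(t))}\xi$. So \eqref{eq:evi} follows from convexity of $F$.

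By \eqref{eq:evi} and Lemma~\ref{lem:exist}, the function
\[
\tfrac12t^2f(t)+t\big(F(g(t))-F(w)\big)+\tfrac12d(g(t),w)^2
\]
is non-increasing, so it is at most $\frac12\ell(w)^2$. Convexity also gives
\[
t\big(F(w)-F(g(t))\big)\le t\|\beta(w\cdot A)\|\,d(g(t),w)\le\tfrac12t^2\|\beta(w\cdot A)\|^2+\tfrac12d(g(t),w)^2 .
\]
Together these prove \eqref{eq:brezis}.

Finally write $g'(t)wg(t)^{-1}=ue^\xi$, and let $m=m_{\xi,A(t)}$. By \eqref{eq:dl} and \eqref{eq:spec}, the left side of \eqref{eq:two} equals $-\int x(e^{2x}-1)\,dm$. Now use $x(e^{2x}-1)\ge2(e^x-1)^2$ and $\int(e^x-1)^2dm=\|e^\xi\cdot A(t)-A(t)\|^2$.
\end{proof}

By \eqref{eq:brezis}, $f$ decreases to $\sigma^2$, where $\sigma=\sigma(A)$. Define
\[
\cE(A)=\int_0^\infty(f-\sigma^2)\,dt,\qquad \cK(A)=\sup_{w\in G_\C}\big(F(1)-F(w)-\sigma\ell(w)\big).
\]
Thus $A$ is of determinant class if and only if $\cK(A)<\infty$.

\begin{proposition}\label{prop:EK}
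We have $\frac12\cE(A)\le\cK(A)\le\cE(A)$.
\end{proposition}

\begin{proof}
Taking $w=g(t)$ gives $\cK(A)\ge\int_0^t(f-\sigma\sqrt f)\ge\frac12\int_0^t(f-\sigma^2)$. For arbitrary $w$, the function $F$ decreases at rate at least $\sigma^2$ along $g'(t)w$. Convexity and \eqref{eq:two} then give
\[
F(w)\ge F(g'(t)w)+\sigma^2t\ge F(g(t))-\sqrt{f(t)}\,\ell(w)+\sigma^2t .
\]
Hence $F(1)-F(w)-\sqrt{f(t)}\,\ell(w)\le\int_0^t(f-\sigma^2)$. Let $t\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
Let $s<t$. Write $g(t)g(s)^{-1}=ue^\xi$, and let $w=e^{\xi/2}g(s)$ be the midpoint. Since $\ad\xi$ is self-adjoint,
\begin{equation}\label{eq:par}
\tfrac12\|A(s)-e^\xi\cdot A(s)\|^2=F(g(s))+F(g(t))-2F(w).
\end{equation}
The point $w$ is equidistant from $g(s)$ and $g(t)$. Integrating \eqref{eq:evi} therefore shows that $F(w)$ is at least the mean of $F(g(r))$ over $[s,t]$. The function $\phi(r)=\int_r^t(f-f(t))$ is nonnegative on $[s,t]$ and differs from $F(g(r))$ by an affine function. So \eqref{eq:par} is at most
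\[
\phi(s)+\phi(t)-\frac2{t-s}\int_s^t\phi\ \le\ \phi(s).
\]
Since $e^\xi\cdot A(s)=u^{-1}\cdot A(t)$, this proves \eqref{eq:main}.

The characterization of determinant class is Proposition~\ref{prop:EK}. Suppose that $\cE(A)<\infty$. Since $\|\dot A\|^2$ is integrable, there are $t_n\uparrow\infty$ with $\cE(A(t_n))<4^{-n}$ and $\|\dot A(t_n)\|\to0$. By \eqref{eq:main} we can choose $u_n\in G$ successively so that $A_n=u_n\cdot A(t_n)$ is Cauchy. Its limit $A_\infty$ satisfies the stated estimate, again by \eqref{eq:main}. The elements $\beta(A_n)$ are uniformly bounded and converge to $\beta(A_\infty)$ in $L^1$, hence in the strong-$*$ topology. Thus $[\beta(A_\infty),A_\infty]=\lim[\beta(A_n),A_n]=0$.
\end{proof}

\begin{remark}
The proof of \eqref{eq:main} uses only \eqref{eq:evi} and \eqref{eq:par}. It therefore applies to any finite-dimensional unitary representation of a compact group with a central parameter, with the same constant.
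\end{remark}

\section{The Harder--Narasimhan filtration}\label{sec:HN}

We construct the H-N filtration from the flow. Put $\xi_t=-t^{-1}\log|g(t)|$. By Lemma~\ref{lem:exist}, the $\xi_t$ are uniformly bounded and $\limsup\|\xi_t\|\le\sigma$.

\begin{lemma}\label{lem:nu}
The $\xi_t$ converge in $L^2$ to a filtration $\nu$ with $\ip\theta\nu=\|\nu\|^2=\sigma^2$. For every filtration $\eta$ we have $\ip\theta\eta\le\ip\nu\eta$.
\end{lemma}

\begin{proof}
Let $\eta\in N$ be self-adjoint and $r>0$. Integrate \eqref{eq:evi} with $w=e^{-r\eta}$, and use \eqref{eq:emi} and the monotonicity of $F(g(t))$. This gives
\[
\tfrac12\|t\xi_t-r\eta\|^2-\tfrac12r^2\|\eta\|^2\le t\big(F(e^{-r\eta})-F(g(t))\big),
\]
and hence
\begin{equation}\label{eq:master}
r\ip{\xi_t}\eta\ge F(g(t))-F(e^{-r\eta}).
\end{equation}
Take $\eta=\xi_r$. Since $F(g(r))/r\to-\sigma^2$, we get $\liminf_r\ip{\xi_t}{\xi_r}\ge\sigma^2$. Therefore $\limsup_r\|\xi_t-\xi_r\|^2\le\|\xi_t\|^2-\sigma^2$. So $\xi_t$ converges to a bounded element $\nu$ with $\|\nu\|=\sigma$.

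For $r\le t$, convexity gives
\[
F(e^{-r\xi_t})\le F(1)+\tfrac rt\big(F(g(t))-F(1)\big)\le F(1)-r\sigma^2 .
\]
Letting $t\to\infty$, we obtain
\[
\tfrac12\int e^{-2rx}\,dm_{\nu,A}-r\ip\theta\nu\le F(1)-r\sigma^2\qquad(r>0).
\]
So $m_{\nu,A}$ is supported in $[0,\infty)$, and $\ip\theta\nu\ge\sigma^2$.

If $\eta$ is a filtration, then $F(e^{-r\eta})\le F(1)-r\ip\theta\eta$. Letting $r\to\infty$ and then $t\to\infty$ in \eqref{eq:master} gives $\ip\nu\eta\ge\ip\theta\eta$. The case $\eta=\nu$ gives $\ip\theta\nu=\sigma^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:HN}]
Let $P_\lambda=1_{(\lambda,\infty)}(\nu)$. Lemma~\ref{lem:nu} gives $\tau(\nu-\theta)=0$, by taking $\eta=\pm1$, and also $\tau((\nu-\theta)P_\lambda)\ge0$. Since
\[
\int\tau((\nu-\theta)P_\lambda)\,d\lambda=\ip{\nu-\theta}\nu=0,
\]
right continuity gives $\deg P_\lambda=\tau(\nu P_\lambda)$ for every $\lambda$. Any subrepresentation $q$ is a filtration, so
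\[
\deg q-\lambda\tau(q)\le\tau((\nu-\lambda)q)\le\tau((\nu-\lambda)_+).
\]
Equality holds for $q=P_\lambda$, and equality forces $q\ge P_\lambda$. Thus $\nu$ is an H-N filtration. Uniqueness is part of the definition.

If $q$ is a subrepresentation of $A$ and $g\in G_\C$, then the range projection of $gq$ is a subrepresentation of $g\cdot A$. It is equivalent to $q$ in $N$, so it has the same trace and degree. Hence $\tau((\nu-\lambda)_+)=\max_q(\deg q-\lambda\tau(q))$ is constant on $G_\C$-orbits, and so is the H-N type.

Finally, \eqref{eq:spec} gives $\ip{\beta(A(t))}{\nu_t}\ge\ip\theta{\nu_t}=\sigma^2=\|\nu_t\|^2$. The stated inequality follows by expanding the square.
\end{proof}

\section{The limit of the flow and graded objects}\label{sec:graded}

Let $\eta$ be a filtration and $B=\gr_\eta A$. On the support of $m_{\eta,A}$ we have $e^{-rx}=e^{-r|x|}$. So $e^{-r\eta}\cdot A$ is a Poisson average of the unitary conjugates $e^{is\eta}\cdot A$. It is therefore uniformly bounded, and it converges to $B$ in $L^2$ as $r\to\infty$. In particular $\sigma(A)\le\sigma(B)$.

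\begin{lemma}\label{lem:tri}
If $\sigma(B)=\sigma(A)$, then $\cK(A)\le\cK(B)+\frac12(\|A\|^2-\|B\|^2)$.
\end{lemma}

\begin{proof}
The filtrations $\eta_n=2^{-n}\lceil2^n\eta\rceil$ have finite spectrum, and $B_n=\gr_{\eta_n}A$ tends to $B$ in $L^2$. Fix $g\in G_\C$. Block Cholesky factorization of $g^*g$ gives $g=ub$, where $u\in G$ and $b^{\pm1}$ preserve the flag of $\eta_n$. Let $b_n$ be the block diagonal part of $b$. Then $\|b_n^{\pm1}\|_\infty\le\|g^{\pm1}\|_\infty$, and $e^{-r\eta_n}be^{r\eta_n}\to b_n$ in norm. It follows that $\tau(\theta\log|b_n|)=\tau(\theta\log|g|)$.

The function $r\mapsto d(e^{-r\eta_n}b,e^{-r\eta_n})$ is convex and bounded on $[0,\infty)$, so $\ell(b_n)\le\ell(g)$. Also $b_n\cdot B_n$ is the block diagonal part of $b\cdot A$, so $\|b_n\cdot B_n\|\le\|g\cdot A\|$. Thus
\[
F_A(g)+\sigma\ell(g)\ge F_{B_n}(b_n)+\sigma\ell(b_n)=F_B(b_n)+\sigma\ell(b_n)+o(1).
\]
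The right side is at least $\frac12\|B\|^2-\cK(B)+o(1)$. Let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graded}]
(1) The triangle inequality for $d$ shows that determinant class is a property of the orbit. By \eqref{eq:two}, the square of the distance between the two flows modulo $G$ is integrable. So their limits are at distance $0$.

(2) By Lemma~\ref{lem:tri}, $A$ is of determinant class. Write the flow of $B$ as $B(t)=g_B(t)\cdot B$. The unitaries $e^{is\eta}$ fix $B$, so $g_B(t)$ commutes with $\eta$. Hence $\eta$ is a filtration of $A'=e^{-r\eta}g_B(t)\cdot A$ with graded object $B(t)$, and $A'\to B(t)$ as $r\to\infty$. Proposition~\ref{prop:EK} and Lemma~\ref{lem:tri} give
\[
\cE(A')\le2\cE(B(t))+\|A'\|^2-\|B(t)\|^2 .
\]
By (1) and Theorem~\ref{thm:conv},
\[
\dist(A_\infty,B_\infty)\le\sqrt{2\cE(A')}+\|A'-B(t)\|+\sqrt{2\cE(B(t))}.
\]
Let $r\to\infty$ and then $t\to\infty$.

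For the converse, let $B=\gr_\nu A$ and $\sigma=\sigma(A)$. Since $\ell(ge^{-r\nu})\le\ell(g)+r\sigma$,
\[
F_B(g)=\lim_{r\to\infty}\big(F_A(ge^{-r\nu})+r\sigma^2\big)\ge F_A(1)-\cK(A)-\sigma\ell(g).
\]
If $\sigma(B)>\sigma$, then by Lemma~\ref{lem:exist} $F_B+\sigma\ell$ would tend to $-\infty$ along $g_B(t)$. So $\sigma(B)=\sigma$, and $B$ is of determinant class.

(3) Write $B'=g\cdot\gr_\eta A$. The flow of $B'$ is constant, so $\cE(B')=0$ and $\|\beta(B')\|=\sigma$. By (1) and (2), $A_\infty\sim B'$. For $w=ge^{-r\eta}$ we have $\|w\cdot A-B'\|_\infty\le Ce^{-cr}$ and $\ell(w)\le C(1+r)$. Taking $r=2c^{-1}\log t$ in \eqref{eq:brezis} gives $f(t)-\sigma^2=O(t^{-2}\log^2t)$. By Lemma~\ref{lem:exist},
\[
\int_t^{2t}\|\dot A\|\le\tfrac12\sqrt{t(f(t)-\sigma^2)}=O(t^{-1/2}\log t).
\]
Summing over dyadic intervals completes the proof.
\end{proof}

\section{Divergent flows}\label{sec:div}

\subsection{The Kronecker quiver}

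\begin{proof}[Proof of Theorem~\ref{thm:div}(1)]
The set $\mathcal B$ of pairs of contractions is complete in the $L^2$-metric. The time-$t$ map of the flow is continuous on $\mathcal B$. Indeed, the flows are uniformly bounded on $[0,t]$ by Lemma~\ref{lem:exist}, and \eqref{eq:flow} is $L^2$-Lipschitz on bounded sets.

We claim that $\mathcal B$ has a dense subset of pairs of matrices with $X$ invertible and $X^{-1}Y$ nilpotent. By Kaplansky's density theorem it suffices to approximate a pair in $M_n(\C)\subset\mathcal R$, with $n$ as large as we wish. We may assume that $\|X\|_\infty,\|Y\|_\infty<1$, that $X$ is invertible, and that $X^{-1}Y$ has distinct eigenvalues. Choose a unit vector $v$ such that $X^{-1}v$ is cyclic for $X^{-1}Y$. The companion form shows that $X^{-1}(Y+vw^*)$ is nilpotent for some vector $w$. Let $D=1-(1-\delta)vv^*$ with $\delta>0$ small. The pair
\[
\big(DX,\ D(Y+vw^*)\big)=\big(DX,\ DY+\delta vw^*\big)
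\]
lies in $\mathcal B$, has the required form, and is within $O(n^{-1/2})$ of $(X,Y)$. This proves the claim.

Such a pair is isomorphic to $(1,T)$ with $T$ strictly upper triangular. The latter has a finite filtration with graded object $(1,0)$, and $\beta(1,0)=0$. By Theorem~\ref{thm:graded}, $f(t)\to0$ and $\|X(t)\|\to1$. Exchanging $X$ and $Y$ gives a dense set on which $\|X(t)\|\to0$. So for each $n$ the following two sets are open and dense: the pairs with $f(t)+\big|\|X(t)\|-1\big|<1/n$ for some $t>n$, and the pairs with $\|X(t)\|<1/n$ for some $t>n$. Baire's theorem completes the proof.
\end{proof}

The rest of the section proves Theorem~\ref{thm:div}(2). To each point of a probability space we attach a rapidly relaxing variable in the hyperbolic plane. It follows a slowly moving planar path, and its frame rotates in proportion to the area swept out. We arrange for the area to diverge while the energy stays finite. The source of this gain is the classical logarithmic growth of the triangular truncation of the matrix $(1/(j-l))$.

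\subsection{The local model}
Let $\HH=SO(2)\backslash SL_2(\R)$, with the metric in which the geodesic $e^{s\xi}\gamma$ has speed $(\Tr\xi^2)^{1/2}$ for trace-free symmetric $\xi$. For $a\in\mathbb Z/3$ put
\[
e_a=\begin{pmatrix}\cos(2\pi a/3)\\ \sin(2\pi a/3)\end{pmatrix},\qquad
\mathsf s_1=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
\mathsf s_2=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
For $\zeta=[\gamma]\in\HH$ and $U\in\R^3$ let $v_a=e^{-U_a}\gamma e_a$ and $w_a=e^{U_a}e_a^T\gamma^{-1}$, and define
\[
\cW(\zeta,U)=\tfrac12\sum_a\big(|v_a|^2+|w_a|^2\big)+\tfrac12\sum_{j=1,2}|\gamma\mathsf s_j\gamma^{-1}|^2 .
\]

\begin{lemma}\label{lem:W}
The Hessian of $\cW$ on $\HH\times\R^3$ is bounded below by a positive constant.
\end{lemma}

\begin{proof}
Half the second derivative in the direction $(\xi,U')$ is
\[
\sum_a\big(|(\xi-U_a')v_a|^2+|w_a(\xi-U'_a)|^2\big)+\sum_j|[\xi,\gamma\mathsf s_j\gamma^{-1}]|^2 .
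\]
The last sum is unchanged by rotating the basis $\mathsf s_1,\mathsf s_2$. By the singular value decomposition we may therefore take $\gamma$ diagonal, and direct calculation shows that this sum is at least $8\|\xi\|_\infty^2$. Since $w_av_a=1$, one of $|v_a|,|w_a|$ is at least $1$. So the $a$-th term of the first sum is at least $(|U_a'|-\|\xi\|_\infty)_+^2$.
\end{proof}

For $V\in\R^3$ let $(\zeta_*(V),\varrho(V))$ minimize $\cW(\zeta,V+\varrho\mathbf 1)$, where $\mathbf 1=(1,1,1)$, and let $W(V)$ be the minimum. These functions are smooth, and $\zeta_*$ and $W$ depend only on $V$ modulo $\mathbf 1$. The function $W$ is strongly convex on $\Pi=\mathbf 1^\perp$. We identify $\Pi$ with $\C$ by $z\mapsto(\operatorname{Re}ze^{2\pi ia/3})_a$.

At $\gamma=1$ the $\zeta$-gradient of $\cW$ is the trace-free part of $\sum_a(e^{-2U_a}-e^{2U_a})e_ae_a^T$. Its linearization at $U=0$ kills $\mathbf 1$ and is injective on $\Pi$. Also $([1],0)$ is a critical point of $\cW$. It follows that $\zeta_*|_\Pi$ is a local diffeomorphism at $0$.

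Write $\gamma$ as a rotation through the angle $\vartheta$ times an upper triangular matrix $\mathsf t=\mathsf t(\zeta)$ with positive diagonal. If $\dot\gamma\gamma^{-1}$ is symmetric, then
\[
\dot\vartheta=\lambda(\dot\zeta),\qquad\text{where }\lambda=\tfrac12(d\mathsf t\,\mathsf t^{-1})_{12}.
\]
The form $\lambda$ is invariant under the triangular group. It has constant length, and $d\lambda$ is a nonzero constant multiple of the area form. Let $\zeta,\zeta'$ be two paths on $[t_0,t_1]$, at distance $\rho(t)$. Join corresponding points by geodesics and apply Stokes' theorem. Since Jacobi fields have convex length, we get
\begin{equation}\label{eq:stokes}
\Big|\int_\zeta\lambda-\int_{\zeta'}\lambda\Big|\le C\Big(\rho(t_0)+\rho(t_1)+\int_{t_0}^{t_1}\rho\,(|\dot\zeta|+|\dot\zeta'|)\,dt\Big).
\end{equation}
Put $\Lambda=\zeta_*^*\lambda$. On $\Pi=\C$ we write $d\Lambda$ as $\kappa$ times the area form. Then $\kappa(0)\ne0$.

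\subsection{Paths with large area}
Let $\omega_m=(\varphi_m,\psi_m)$, $m\ge1$, be independent and uniform on $[0,\pi]\times\R/2\pi\mathbb Z$. Given integers $k_m\ge1$ and numbers $\varepsilon_m>0$, define vectors in $\R^{k_m}$ by
\[
q_{a,m}=\big(3^{-j/2}\cos(j\varphi_m+\psi_m+2\pi a/3)\big)_{j=1}^{k_m},\qquad c_m^0=\big(\varepsilon_m3^{j/2}\big)_{j=1}^{k_m}.
\]
Let $\tilde q_{a,m}$ be defined like $q_{a,m}$, with $\sin$ in place of $\cos$. For $c\in\R^{k_m}$ put
\[
P_m(c)=(\ip c{q_{a,m}})_a=e^{i\psi_m}\sum_jc_j3^{-j/2}e^{ij\varphi_m}\in\Pi,\qquad S_m=P_m(c_m^0).
\]
Then $\E P_m(c)=0$ and $\E|P_m(c)|^2=\sum3^{-j}c_j^2$. We will ensure that $\varepsilon_mk_m\le1$ and $\sum\varepsilon_m^2k_m\le\frac12$. Thus $|S_m|\le1$, and $\sum S_m$ converges almost surely.

To keep the tails of this series bounded we use a stopping rule. Let $I_m=1$ if $|\sum_{l>n}S_l|\le1$ for all $n\ge m$, and let $I_m=0$ otherwise. Put $b_m=\sum_{l>m}I_lS_l$. Both $I_m$ and $b_m$ depend only on $(\omega_l)_{l>m}$. We have $|b_m|\le2$, and $(I_m,b_m)\to(1,0)$ almost surely. Kolmogorov's inequality gives $\E I_m\ge\frac12$.

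Let $c_m(s)$ solve
\begin{equation}\label{eq:slow}
3c'=-\nabla\bar F_m(c),\qquad c(0)=c_m^0,\qquad \bar F_m(c)=\E\,W\big(b_m+I_mP_m(c)\big).
\end{equation}
Let $\Theta_m$ be the integral of $\Lambda$ along the random path $V_m(s)=b_m+I_mP_m(c_m(s))$, $0\le s<\infty$.

\begin{lemma}\label{lem:area}
One can choose $(k_m,\varepsilon_m)$ and $0=m_0<m_1<\cdots$ so that $\sum_{m_{n-1}<m\le m_n}\Theta_m$ converges in probability to $\frac\pi2\operatorname{sign}\kappa(0)$.
\end{lemma}

\begin{proof}
Write $k=k_m$ and $\varepsilon=\varepsilon_m$, and let $C(k)$ denote constants depending only on $k$. Averaging over $\psi_m$ shows that $\nabla\bar F_m(0)=0$. It also shows that the Hessian at $0$ is $\mu_m\sum3^{-j}c_j^2$, where $\mu_m$ lies between two absolute positive constants. So for $\varepsilon\le1/C(k)$, the solution of \eqref{eq:slow} and its derivative differ from those of the linearized equation by at most $C(k)\varepsilon^2e^{-s/C(k)}$.

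After rescaling time, the linearized solution gives the path $\varepsilon e^{i\psi_m}P(s)$, where $P(s)=\sum_je^{-3^{-j}s}e^{ij\varphi_m}$. We compute
\[
\mathcal A_k(\varphi_m):=\int_0^\infty\operatorname{Im}(\bar PP')\,ds=\sum_{1\le j<l\le k}\frac{3^{-j}-3^{-l}}{3^{-j}+3^{-l}}\sin((l-j)\varphi_m).
\]
The mean of $\sin(n\varphi_m)$ is $2/(\pi n)$ for odd $n$ and $0$ for even $n$. So $\bar{\mathcal A}_k=\E\mathcal A_k$ satisfies
\[
\frac{\bar{\mathcal A}_k}k\ge\frac1{\pi k}\sum_{n<k,\ n\text{ odd}}\frac{k-n}n\longrightarrow\infty .
\]
Expand $\Lambda$ to first order at $b_m$. The symmetric part of its derivative contributes only an endpoint term, and we obtain
\begin{equation}\label{eq:theta}
\Theta_m=I_m\Big(-\Lambda_{b_m}(S_m)+O(|S_m|^2)+\tfrac12\kappa(b_m)\varepsilon^2\mathcal A_k(\varphi_m)\Big)+O(C(k)\varepsilon^3).
\end{equation}

For the $n$-th block choose $k$ with $\bar{\mathcal A}_k\ge2^{n+1}\pi k/|\kappa(0)|$. Use $L$ consecutive indices with this $k$ and with $\varepsilon$ defined by $L\varepsilon^2\bar{\mathcal A}_k=\pi/|\kappa(0)|$. Take $L$ so large that the smallness conditions on $\varepsilon$ hold and $LC(k)\varepsilon^3\le1/n$. Then $L\varepsilon^2k\le2^{-n-1}$, so $\sum\varepsilon_m^2k_m\le\frac12$.

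Now sum \eqref{eq:theta} over the block. The terms $I_m\Lambda_{b_m}(S_m)$ have mean zero given $(\omega_l)_{l>m}$, so they are orthogonal, and their sum has second moment $O(2^{-n})$. The terms $O(|S_m|^2)$ contribute $O(2^{-n})$ in $L^1$. By the same orthogonality, replacing $\mathcal A_k$ by its mean causes an error with second moment at most $LC(k)\varepsilon^4\to0$. What remains is $\frac12\varepsilon^2\bar{\mathcal A}_k\sum I_m\kappa(b_m)$, which tends to $\frac\pi2\operatorname{sign}\kappa(0)$ almost surely.
\end{proof}

We fix these choices from now on.

\subsection{The representation}
Let $x_m\in\R^{k_m}$ be standard Gaussian vectors, independent of each other and of the $\omega_l$. Let $\Omega$ be the probability space of sequences $z_m=(x_m,\omega_m)$.

Identify the space of sequences $(\omega_m)$ with $[0,1]^{\mathbb F_2}$ as a measure space. Let $R_1,R_2$ act on it as generators of the Bernoulli shift, fixing $x=(x_m)$. The representation on functions of mean zero is a multiple of the regular representation, so it has a spectral gap \cite{Ke}. Hence
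\begin{equation}\label{eq:gap}
\|\xi-\E[\xi\mid x]\|\le C\sum_{j=1,2}\|\xi\circ R_j-\xi\|\qquad(\xi\in L^2(\Omega)).
\end{equation}

On the $m$-th factor consider the complete vector field
\[
X_{a,m}=\ip{q_{a,m}}{\partial_{x_m}}+\ip{x_m}{\tilde q_{a,m}}\,\partial_{\psi_m}.
\]
Its flow $\phi^s_{a,m}$ preserves the measure, since $\partial_{\psi_m}\tilde q_{a,m}=q_{a,m}$. Let $1\ge h_1\ge h_2\ge\dots\ge0$ satisfy
\[
\sum_m|c_m^0|h_m^{1/2}\le1,\qquad\sum_m\mathbb P(h_m|x_m|^2>1)<\infty .
\]
Put $\hat q_{a,m}=\int_0^1q_{a,m}\circ\phi_{a,m}^{sh_m}\,ds$. Then
\[
x_m\circ\phi_{a,m}^{h_m}-x_m=h_m\hat q_{a,m},\qquad|\hat q_{a,m}-q_{a,m}|\le h_m(1+|x_m|).
\]
Let $\hat I_m=I_m$ if $h_l|x_l|^2\le1$ for all $l>m$, and let $\hat I_m=0$ otherwise. This depends only on $(z_l)_{l>m}$, is non-decreasing in $m$, and is almost surely $1$ for large $m$. Define
\[
(T_az)_m=\phi_{a,m}^{h_m\hat I_m(z)}(z_m),\qquad \hat b_a=\sum_m\hat I_m\ip{c^0_m}{\hat q_{a,m}} .
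\]
Separating the first index with $\hat I_m=1$ shows that $|\hat b_a|\le4$. On the set $\{\hat I_{n+1}=1\}$, the map $T_a$ agrees with a finite tower of skew products over a product of measure-preserving bijections. These sets increase to a conull set, so $T_a$ is invertible and measure-preserving.

Let $M_0=L^\infty(\Omega)\rtimes\mathbb F_5$, with unitaries $\mathsf T_a,\mathsf R_j$ implementing $T_a,R_j$. Let $M=M_3(M_0)$, with trace $\Tr\otimes\tau_{M_0}$, and let two vertices correspond to $\C^3=\C\oplus\C^2$. The representation $A$ has twelve arrows:
\begin{itemize}
\item $e^{-\hat b_a}e_a\mathsf T_a$, from the first vertex to the second;
\item $\mathsf T_a^*e^{\hat b_a}e_a^T$, from the second vertex to the first;
\item the loops $\mathsf R_1^{\pm1},\mathsf R_2^{\pm1}$ at the first vertex, and $\mathsf s_1,\mathsf s_2$ at the second.
\end{itemize}
We take $\theta=0$.

If $g$ lies in the real subalgebra $L^\infty(\Omega;\R\oplus M_2(\R))$, then so does $\beta(g\cdot A)$. Hence $g(t)=(e^u,e^r\gamma)$, where $u,r$ are real functions, $\gamma$ takes values in $SL_2(\R)$, and $\dot\gamma\gamma^{-1}$ is symmetric. The curve $\Gamma(t)=(u,r,\zeta)$, with $\zeta=[\gamma]$, is the negative gradient flow of
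\[
F=\E\Big[\cW(\zeta,U)+\sum_j\cosh2(u\circ R_j-u)\Big],\qquad U_a=\hat b_a+u\circ T_a-r,
\]
for the metric $\E(\dot u^2+2\dot r^2+|\dot\zeta|^2)$. Let $\vartheta(t)=\int_0^t\lambda(\dot\zeta)$ be the angle of $\gamma(t)$.

We call $\zeta$, $U$ and $u\circ R_j-u$ the \emph{local variables}. For a tangent vector $\xi$, let $D\xi$ be their variation. We allow comparison points with $u,r\in L^2$ and bounded local variables. Since $F$ is convex between such points, the proof of \eqref{eq:brezis} applies to them. The bound for the loops in Lemma~\ref{lem:W} gives $\|\dot\zeta\|\le C\|\dot A\|$. So by Lemma~\ref{lem:exist},
\begin{equation}\label{eq:speed}
\int_t^\infty\|\dot\zeta\|^2\le Cf(t).
\end{equation}

\subsection{Comparison with the slow motion}

\begin{lemma}\label{lem:stage}
There are numbers $s_m\ge1$, independent of the $h_l$, with the following property. Let $m\ge2$, and let $h_1,\dots,h_{m-1}>0$, with $h_{m-1}$ below a bound depending only on $m$. Put $t_l=s_lh_l^{-2}$. Then for all small $h_m>0$, the flow defined by $(h_1,\dots,h_m,0,0,\dots)$ satisfies
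\begin{equation}\label{eq:stage}
\E\,|\vartheta(t_m)-\vartheta(t_{m-1})-\Theta_m|<2^{2-m}.
\end{equation}
\end{lemma}

\begin{proof}
Write $h=h_m$ and $c=c_m(h^2t)$. The constants $C$ and $c_0>0$ are absolute. The constants $K$, and those implied by $O(\cdot)$, may depend on $m$ and $s_m$ but not on the $h_l$.

\emph{Step 1: an approximate solution.} Put
\[
u'=h^{-1}\ip{c-c_m^0}{x_m}-\sum_{l<m}h_l^{-1}\ip{c_l^0}{x_l}.
\]
Then $u'\circ R_j=u'$. Since $h_l=0$ for $l>m$, we have
\[
V_a:=\hat b_a+u'\circ T_a-u'=(b_m)_a+I_m\ip c{\hat q_{a,m}}.
\]
Let $\Gamma'=(u',r',\zeta')$, where $r'=u'-\varrho(V)$ and $\zeta'=\zeta_*(V)$. By the choice of $r'$ and $\zeta'$, the gradient $\nabla F(\Gamma')$ has only a $u$-component. It equals
\[
Y=\sum_aJ_a\circ T_a^{-1},\qquad\text{where }J_a=\partial_aW(V)\text{ and }\sum_aJ_a=0 .
\]
The function $J_a$ depends only on $z_m$ and $(\omega_l)_{l>m}$, and $T_a$ fixes the latter variables. Let $J_a^0=\partial_aW(V_m(h^2t))$, which does not depend on $x$. Taylor's formula gives
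\[
Y=\sum_a(J_a\circ T_a^{-1}-J_a)=-hI_m\sum_a\ip{x_m}{\tilde q_{a,m}}\,\partial_{\psi_m}J_a^0+O(h^2e^{K|x_m|}).
\]
Here we use that the derivatives of $\phi^s_{a,m}$, for $|s|\le1$, grow at most exponentially in $|x_m|$. Thus $\|Y\|=O(h)$. Integrating by parts in $\psi_m$ and using \eqref{eq:slow}, we find that in $L^2$
\[
\E[Y\mid x]=h\ip{x_m}{\nabla\bar F_m(c)}+O(h^2)=-3\dot u'+O(h^2).
\]
We also have $\|\dot u'\|=O(h)$, while $\dot r'-\dot u'$, $\dot\zeta'$ and $\dot u'\circ T_0^{-1}-\dot u'$ are uniformly $O(h^2)$. For a tangent vector $\xi=(\xi_u,\xi_r,\xi_\zeta)$, the difference $\xi_u\circ T_0-\xi_r$ is a component of $D\xi$. Therefore
\[
\ip{\dot\Gamma'+\nabla F(\Gamma')}\xi=\E[(3\dot u'+Y)\xi_u]+O(h\|D\xi\|+h^2\|\xi\|).
\]
The function $3\dot u'+Y$ has norm $O(h)$, and its conditional expectation given $x$ has norm $O(h^2)$. So \eqref{eq:gap} gives
\begin{equation}\label{eq:err}
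|\ip{\dot\Gamma'+\nabla F(\Gamma')}\xi|\le K(h\|D\xi\|+h^2\|\xi\|).
\end{equation}

\emph{Step 2: distance to the true solution.} Let $d(t)$ be the distance from $\Gamma(t)$ to $\Gamma'(t)$, and let $\delta(t)$ be the $L^2$-distance between their local variables. The geodesic joining them has $\|\xi\|=d$ and $\|D\xi\|=\delta$. By Lemma~\ref{lem:W}, the derivative of $F$ along it increases by at least $c_0\delta^2$. With \eqref{eq:err}, this gives
\begin{equation}\label{eq:dd}
c_0\delta^2\le(\sqrt f+Kh)\,d,\qquad
\tfrac d{dt}\tfrac12d^2\le-\tfrac12c_0\delta^2+Kh^2(1+d).
\end{equation}
Put $C_{m-1}=C(1+\sum_{l<m}|c_l^0|)$ and $\Delta=C_{m-1}/h_{m-1}$, so that $d(0)\le\Delta$. If $h_{m-1}$ is small enough, then $\Delta$ exceeds the constants $K$. Integrating \eqref{eq:dd} up to $t_m=s_mh^{-2}$ then gives
\[
d\le C\Delta,\qquad\int_0^{t_m}\delta^2\le C\Delta^2 .
\]
Applying \eqref{eq:brezis} with the comparison point $\Gamma'(0)$ gives $\sqrt{f(t_{m-1})}\le Kh+\Delta/t_{m-1}$.

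\emph{Step 3: the angle.} Put $y=\Delta^2/t_{m-1}=C_{m-1}^2/s_{m-1}$. On $[t_{m-1},t_m]$, Step 2 gives $\delta^2\le Cy+o(1)$ as $h\to0$. Also $\int_0^{t_m}\|\dot\zeta'\|^2=O(h^2)$. By \eqref{eq:stokes}, \eqref{eq:speed} and the Cauchy--Schwarz inequality,
\[
\E\Big|\vartheta(t_m)-\vartheta(t_{m-1})-\int_{t_{m-1}}^{t_m}\lambda(\dot\zeta')\,dt\Big|\le C(\sqrt y+y)+o(1).
\]
As $h\to0$, the integral on the left converges boundedly to the integral of $\Lambda$ along $V_m|_{[0,s_m]}$.

It remains to choose the $s_l$. For each $l$, take $s_l$ so large that $y=C_l^2/s_l$ satisfies $C(\sqrt y+y)\le2^{-l}$, and that the integral of $\Lambda$ along $V_l|_{[s_l,\infty)}$ is at most $2^{-l}$ in absolute value. These choices do not involve any $h_l$, and they give \eqref{eq:stage}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:div}(2)]
Fix $h_1,\dots,h_m$, and let the remaining $h_l$ tend to $0$ in such a way that the corresponding tails of both series constraining $(h_l)$ tend to $0$. Then $\hat b$ converges in $L^2$, and the operators of composition with $T_a^{\pm1}$ converge strongly, to those of the truncated sequence. On $[0,t_m]$ the functions $u,r,\gamma^{\pm1}$ are uniformly bounded by Lemma~\ref{lem:exist}. So by Gronwall's inequality they converge in $L^2$ together with their time derivatives, and $\vartheta$ converges in $L^1$. Hence the strict inequality \eqref{eq:stage} persists if the later $h_l$ are small enough.

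We can therefore choose positive $h_1,h_2,\dots$ successively so that \eqref{eq:stage} holds for all $m\ge2$ for a single representation $A$. By Lemma~\ref{lem:area},
\begin{equation}\label{eq:rot}
\vartheta(t_{m_n})-\vartheta(t_{m_{n-1}})\longrightarrow\pm\pi/2\quad\text{in probability}.
\end{equation}
Suppose that $A(t)$ converges in $L^2$. Then the loops $\gamma\mathsf s_j\gamma^{-1}$ converge in probability. The map $\pm\gamma\mapsto(\gamma\mathsf s_1\gamma^{-1},\gamma\mathsf s_2\gamma^{-1})$ is a proper embedding of $PSL_2(\R)$, so $e^{2i\vartheta(t)}$ converges in probability. This contradicts \eqref{eq:rot}.

Finally, for $\theta=0$ equation \eqref{eq:flow} involves neither the vertices nor the ambient algebra. Normalizing the trace and embedding $M$ in a $\mathrm{II}_1$ factor gives the required $12$-tuple.
\end{proof}

\end{document}
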